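\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\BM}{BM}
\DeclareMathOperator{\rel}{rel}

\title[Exact computation of the hyperbolicity of graphs]{Exact computation of
the hyperbolicity of graphs: faster algorithms and matching lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In this paper, we determine the time needed to compute the Gromov
  hyperbolicity of a graph, relative to the time needed to detect cliques. For
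  an unweighted graph with $n$ vertices and $m$ edges, we give a deterministic
  combinatorial algorithm running in $O(n^2m\log^2 n)$ time. Earlier
  combinatorial algorithms had a worst-case bound of $O(n^4)$, even on sparse
  graphs. With fast matrix multiplication, our algorithm runs in
  $n^{\omega(2,1,1)+o(1)}$ time, the best bound known for detecting a
  $4$-clique. With the latest matrix multiplication bounds this exponent is at
  most $3.125$, against $3.625$ for the 2012 algorithm of Fournier, Ismail, and
  Vigneron. The hyperbolicity at one basepoint is computed exactly in
  $O(nm\log^2 n)$ or $n^{\omega+o(1)}$ time, essentially the time of all-pairs
  shortest paths.

  We also show that, under the combinatorial clique hypothesis, no
  combinatorial algorithm improves on $n^2m$ by a polynomial factor. This holds
  for $m=O(n)$ and for every density $m=\Theta(n^{1+1/\ell})$, where $\ell$ is a
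  positive integer.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Four points of a metric space can be split into two pairs in three ways, and
each splitting gives a sum of two distances. In a tree, the two largest of these
sums are equal. The \emph{hyperbolicity} $\delta(G)$ of a graph $G$, introduced
by Gromov~\cite{Gr}, is half of the greatest gap between them over all
quadruples of vertices. It is small in many real networks~\cite{AD}. It accounts
for the congestion of their cores~\cite{CDV} and bounds the error of fast
algorithms for diameters and centers~\cite{CDEHV}.

For these reasons, much work has gone into computing $\delta(G)$, yet the
complexity of the problem has remained open. For an $n$-vertex graph, about a
factor $\sqrt n$ separated the best algorithm from the best conditional lower
bound. For sparse graphs, which are the ones met in applications, the lower
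bound was only quadratic, and no algorithm was known to benefit from sparsity in
the worst case. In this paper, we close the first gap, and we close the second
one for combinatorial algorithms.

\subsection*{Related work.}
Let $\omega$ be the exponent of square matrix multiplication, and let
$\omega(2,1,1)\le\omega+1$ be the exponent for multiplying an $n^2\times n$
matrix by an $n\times n$ matrix. By~\cite{ADVXXZ}, $\omega<2.372$ and
$\omega(2,1,1)<3.251$. Two recent preprints improve these bounds to
$\omega\le 9/4$~\cite{OAI} and $\omega(2,1,1)\le 25/8$~\cite{Uz}. Our proofs do
not depend on these values. As usual, an algorithm is informally called
\emph{combinatorial} if it does not use fast matrix multiplication.

Testing all quadruples takes $O(n^4)$ time. Pruning rules make this approach
very effective on real data~\cite{CCL,BCCM,CNV}, but they come with no better
worst-case bound. Fournier, Ismail, and Vigneron~\cite{FIV} observed that the
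hyperbolicity $\delta_w$ at a basepoint $w$ can be read from one
$(\max,\min)$-product. With the algorithm of Duan and Pettie~\cite{DP}, this
gives the exponent $(3+\omega)/2$ for $\delta_w$ and $(5+\omega)/2$ for
$\delta$, in any finite metric space. These are the often quoted bounds
$O(n^{2.69})$ and $O(n^{3.69})$; for $\omega=9/4$ the exponents become $2.625$
and $3.625$. Duan~\cite{Du} gave a $(1+\epsilon)$-approximation in
$\epsilon^{-1}n^{\omega+1+o(1)}$ time. It becomes exact when $\epsilon$ is of
order $1/\delta(G)$, but $\delta(G)$ can be linear in $n$.

Our starting point is the paper of Chalopin, Chepoi, Dragan, Ducoffe, Mohammed,
and Vax\`es~\cite{CCDDMV}. They approximate $\delta(G)$ within a factor $8$ and
an additive constant, in $O(n^2)$ time from the distance matrix or in $O(nm)$
time from the adjacency lists, where $m$ is the number of edges. They also
compute two related parameters, the thinness and the insize, exactly in
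$O(n^2m)$ time, and they point out that no density-sensitive bound is available
for the hyperbolicity itself.

On the side of lower bounds, the Strong Exponential Time Hypothesis excludes
truly subquadratic algorithms on sparse graphs~\cite{BCH}. Fluschnik et
al.~\cite{FKMNNT} showed that computing $\delta(G)$ is at least as hard as
finding an independent set, or equivalently a clique, on four vertices. The best
exponent we know of for that problem is $\omega(2,1,1)$, due to Eisenbrand and
Grandoni~\cite{EG}.

\subsection*{Our contribution.}
We compute $\delta(G)$ exactly and deterministically in $O(n^2m\log^2n)$ time by
a combinatorial algorithm, and in $n^{\omega(2,1,1)+o(1)}$ time using matrix
multiplication (Theorem~\ref{main}). The first bound is nearly cubic on sparse
graphs. The second one cannot be improved by a polynomial factor without also
improving $4$-clique detection. Neither bound depends on $\delta(G)$ or on the
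diameter. For a single basepoint, we compute $\delta_w(G)$ in $O(nm\log^2n)$ or
$n^{\omega+o(1)}$ time. This gives a $2$-approximation of $\delta(G)$ with no
additive term.

All these bounds come from one reduction: $\delta_w(G)$ can be obtained from
$O(n\log^2n)$ \emph{distance transforms}, that is, breadth-first searches whose
sources start at different times. For two vertices $p,q$, consider the trade-off
between the Gromov products $(z|p)_w$ and $(z|q)_w$ as $z$ varies. It is a
staircase in the plane, and we need the point where it crosses the diagonal.
Moving $q$ by $r$ steps shifts the staircase by $O(r)$, so $O(r)$ of its points
suffice to recover that crossing. On the other hand, $O((n/r)\log n)$ vertices
suffice to meet a geodesic between any two vertices at distance $r$. We move $p$
and $q$ in turn and halve $r$ each time, so that these two quantities compensate
at every scale. For dense graphs, we show that a batch of distance transforms
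costs only polylogarithmically many Boolean matrix products
(Theorem~\ref{thm:batch}).

We then reduce the detection of a $(3\ell+1)$-clique in an $N$-vertex graph to
the hyperbolicity of a graph with $O(N^\ell)$ vertices and $O(N^{\ell+1})$ edges
(Theorem~\ref{thm:hard}). Under the combinatorial clique hypothesis, the bound
$n^2m$ is therefore optimal for combinatorial algorithms at infinitely many
densities, including $m=O(n)$. In particular, the $O(nm)$ behavior observed in
practice in~\cite{BCCM} cannot be a worst-case bound for such algorithms.

Several of our tools are classical. Hitting geodesics at each scale is the
bridging set method of Zwick~\cite{Zw}. Reducing slowly varying distances modulo
a small number goes back to Seidel~\cite{Se} and to Shoshan and Zwick~\cite{SZ}.
These two ideas are combined for all-pairs shortest paths
in~\cite[Appendix~F]{CVX}. What we add is a way to carry a trade-off between two
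distances through the scales at no extra polynomial cost. Our lower bound uses
the sliding windows of Lincoln, Vassilevska Williams, and Williams~\cite{LVW},
the orthogonal vectors gadget of~\cite{RV,BCH}, and a description of extremal
quadruples from~\cite{FKMNNT}.

Our algorithms need unweighted graphs or small integer edge lengths
(Remark~\ref{rem:weights}), so they do not improve on~\cite{FIV} for arbitrary
metric spaces. We also leave open whether matrix multiplication gives a truly
subcubic algorithm for sparse graphs.

\section{Gromov hyperbolicity and distance transforms}\label{prelim}

Unless stated otherwise, $G=(V,E)$ is a connected, undirected, and unweighted
graph with $n\ge2$ vertices and $m$ edges, and $d=d_G$ is its distance function.
The \emph{interval} $I(u,v)$ is the set of vertices $x$ with
$d(u,x)+d(x,v)=d(u,v)$. We work in the word-RAM model.

\subsection{Hyperbolicity of graphs}
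For $w,x,y,z\in V$, let $\delta(w,x,y,z)$ be half of the difference between the
two largest of the sums
\[
 d(w,x)+d(y,z),\qquad d(w,y)+d(x,z),\qquad d(w,z)+d(x,y).
\]
The \emph{pointed hyperbolicity} at $w$ is
$\delta_w(G):=\max_{x,y,z}\delta(w,x,y,z)$, and the \emph{hyperbolicity} is
$\delta(G):=\max_w\delta_w(G)$. Gromov~\cite{Gr} proved that
$\delta(G)\le2\delta_w(G)$ for every $w$.

When the basepoint $w$ is fixed, we write
\[
 |v|:=d(w,v),\qquad \gp uv:=|u|+|v|-d(u,v),\qquad
 \lambda(u,v):=d(u,v)+|u|-|v|.
\]
Thus $\gp uv$ is twice the \emph{Gromov product} $(u|v)_w$, and it is an
integer. Since
\[
 \min\{\gp zx,\gp zy\}-\gp xy=|z|+d(x,y)-\max\{|y|+d(x,z),\,|x|+d(y,z)\},
\]
we have the usual formula
\begin{equation}\label{eq:pointed}
 2\delta_w(G)=\max_{x,y\in V}\big(\mu(x,y)-\gp xy\big),\quad\text{where}\quad
 \mu(x,y):=\max_{z\in V}\min\{\gp zx,\gp zy\}.
\end{equation}

\subsection{Distance transforms}
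Let $f:V\to\Z\cup\{+\infty\}$ have at least one finite value. Its
\emph{distance transform} in $G$ is the function
\[
 \hat f(v):=\min_{u\in V}\big(f(u)+d(u,v)\big).
\]
A function is \emph{$c$-Lipschitz} if its values are finite and differ by at
most $c$ on the two ends of each edge. The function $\hat f$ is the largest
$1$-Lipschitz function below $f$. In particular, $\hat f\le g\le f$ implies
$\hat g=\hat f$.

For $N\ge n$, let $\BM(N,n)\ge Nn$ be a bound, non-decreasing in $N$, on the
time needed to multiply an $N\times n$ Boolean matrix by an $n\times n$ Boolean
matrix. We can take $\BM(n,n)=n^{\omega+o(1)}$ and
$\BM(n^2,n)=n^{\omega(2,1,1)+o(1)}$.

The \emph{shortest path tables} of $G$ give, for all $u\ne v$, the distance
$d(u,v)$ and a neighbor of $u$ in $I(u,v)$. They can be computed
deterministically in $O(nm)$ time by breadth-first search, and in
$n^{\omega+o(1)}$ time by~\cite{Se,AN}.

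\section{Auxiliary results}\label{aux}

We collect four simple facts. The first one describes how a Gromov product
changes when one of its arguments moves.

\begin{lemma}\label{lem:move}
For all $u,v,z\in V$, we have $0\le\lambda(u,v)\le2d(u,v)$ and
$\gp zv\ge\gp zu-\lambda(u,v)$. The last inequality is an equality if
$u\in I(z,v)$.
\end{lemma}

\begin{proof}
The first assertion holds because $|u|$ and $|v|$ differ by at most $d(u,v)$.
The others follow from $\gp zv-\gp zu+\lambda(u,v)=d(z,u)+d(u,v)-d(z,v)$.
\end{proof}

\begin{lemma}\label{lem:bfs}
One distance transform can be computed in $O(m)$ time.
\end{lemma}

\begin{proof}
After subtracting a constant, we may assume that $\min f=0$. Then $\hat f<n$, so
we can ignore the values $f(u)\ge n$ and sort the other ones in $O(n)$ time. For
$t=0,\dots,n-1$, the vertices with $\hat f=t$ are the vertices not found before
that have $f=t$ or have a neighbor with $\hat f=t-1$. Each adjacency list is
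scanned once.
\end{proof}

Let $Q\subseteq V$ and let $r\ge1$ be an integer. A set $H\subseteq V$ is an
\emph{$r$-relay for $Q$} if, for all $q\in Q$ and $z\in V$ with $d(q,z)>r$, there
is a vertex $u\in H\cap I(q,z)$ with $d(q,u)\le r$.

\begin{lemma}\label{lem:relay}
Given the shortest path tables, an $r$-relay for $Q$ with at most
$1+(2n\ln n)/r$ vertices can be computed in $O(n|Q|r+n^2)$ time.
\end{lemma}

\begin{proof}
For each $q\in Q$ and $z\in V$ with $d(q,z)>r$, list the first $r+1$ vertices of
a shortest path from $q$ to $z$. Any set meeting all these lists is an
$r$-relay. Repeatedly select a vertex that occurs in the largest number of
remaining lists, and discard those lists. Each selection discards at least a
fraction $r/n$ of the remaining lists, so at most $n^2e^{-hr/n}$ of them survive
$h$ selections. This proves the bound on the size. If each vertex keeps a counter
and pointers to its lists, then the selections take $O(n^2)$ time in total, and
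the updates take time linear in the total length of the lists.
\end{proof}

The last fact is the standard construction of a sparse spanner by growing balls;
see~\cite{PS}.

\begin{lemma}\label{lem:spanner}
In $O(m)$ time, one can find a spanning subgraph $S$ of $G$ with at most $2n$
edges such that $d_S(u,v)\le2\lfloor\log_2n\rfloor+1$ for each edge $uv$ of $G$.
\end{lemma}

\begin{proof}
Pick a vertex of the current graph, initially $G$, and let $X_r$ be the ball of
radius $r$ around it in this graph. Take the least $r$ with
$|X_{r+1}|\le2|X_r|$; then $2^r\le|X_r|\le n$. Add to $S$ a breadth-first search
tree of $X_{r+1}$, delete $X_r$, and repeat. This step scans only edges that it
deletes, and it adds fewer than $2|X_r|$ edges to $S$. The ends of each deleted
edge are at distance at most $2r+1$ in the added tree.
\end{proof}

\section{Distance transforms in batches}\label{batch}

In this section, we extend Seidel's algorithm~\cite{Se} from distances to
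distance transforms. Equivalently, we compute the $(\min,+)$-product of an
arbitrary integer matrix with the distance matrix of $G$. The combinatorial
algorithm does not use this result.

\begin{theorem}\label{thm:batch}
The distance transforms of $N\ge n$ given functions on $V$ can be computed
deterministically in $O(\BM(N,n)\log^2n)$ time.
\end{theorem}

The \emph{relaxation} of a function $f$ is defined by
$\rel f(v):=\min\{f(v),\,1+\min_{uv\in E}f(u)\}$. Note that
$\hat f\le\rel f\le f$. The proof of the theorem rests on two lemmas about this
operation.

\begin{lemma}\label{lem:relax}
For an integer $c\ge1$, the relaxations of $N\ge n$ integer-valued
$c$-Lipschitz functions can be computed in $O(c\BM(N,n))$ time.
\end{lemma}

\begin{proof}
For each residue $j$ modulo $2c+1$, form the Boolean matrix whose entry $(f,u)$
indicates whether $f(u)\equiv j$, and multiply it by the adjacency matrix of
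$G$. For each $f$ and $v$, we obtain the residues taken by $f$ on the neighbors
of $v$. The values of $f$ on these neighbors lie in $[f(v)-c,f(v)+c]$, so the
residues determine them.
\end{proof}

Let $G^2$ be the graph on $V$ in which two distinct vertices are adjacent if they
are at distance at most $2$ in $G$. Its distance function is $\lceil d/2\rceil$.

\begin{lemma}\label{lem:halve}
Let $g:V\to\Z$, and let $h$ be the distance transform in $G^2$ of the function
$\lceil\frac12\rel g\rceil$. Then $h=\lceil\hat g/2\rceil$ and
$\hat g=\min\{g,\rel(2h)\}$, where $\hat g$ and both relaxations are taken in
$G$.
\end{lemma}

\begin{proof}
For each $v$, we have $2h(v)\ge\min_u(\rel g(u)+d(u,v))=\hat g(v)$. Now choose
$u$ with $\hat g(v)=g(u)+d(u,v)$. Set $u':=u$ if $d(u,v)$ is even, and otherwise
let $u'$ be a neighbor of $u$ in $I(u,v)$. In both cases, $d(u',v)$ is even and
$\rel g(u')+d(u',v)\le\hat g(v)$. Hence
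\[
 h(v)\le\lceil\tfrac12\rel g(u')\rceil+\tfrac12d(u',v)
 \le\lceil\tfrac12\hat g(v)\rceil,
\]
which proves the first equality.

Both $g$ and $2h$ lie above the $1$-Lipschitz function $\hat g$, so
$\hat g\le\min\{g,\rel(2h)\}$. For the converse, take $v$ with $\hat g(v)<g(v)$.
If $\hat g(v)$ is even, then $2h(v)=\hat g(v)$. If it is odd, take a neighbor $u$
of $v$ with $\hat g(u)=\hat g(v)-1$, which exists because $\hat g(v)<g(v)$. Then
$1+2h(u)=\hat g(v)$. In both cases $\rel(2h)(v)\le\hat g(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:batch}]
If $G$ is complete, then $\hat f=\min\{f,1+\min f\}$. Otherwise, compute $G^2$
and the subgraph $S$ of Lemma~\ref{lem:spanner}. Replace each input function $f$
by its distance transform $g$ \emph{in $S$}. Since $S$ has $O(n)$ edges, this
takes $O(Nn)$ time by Lemma~\ref{lem:bfs}. We have $\hat f\le g\le f$, so
$\hat g=\hat f$. Moreover, $g$ is $O(\log n)$-Lipschitz in $G$, because
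$|g(u)-g(v)|\le d_S(u,v)$.

We can therefore compute all functions $\rel g$ by Lemma~\ref{lem:relax}. One
recursive call in $G^2$ gives all functions $h$ of Lemma~\ref{lem:halve}. The
functions $2h=2\lceil\hat g/2\rceil$ are $2$-Lipschitz in $G$, so one more
application of Lemma~\ref{lem:relax} gives all functions $\hat g$. Apart from the
recursive call, this takes $O(\BM(N,n)\log n)$ time. Each call replaces the
diameter $D$ by $\lceil D/2\rceil$, so the recursion has depth $O(\log n)$.
\end{proof}

\section{Exact computation of hyperbolicity}\label{exact}

In this section, we prove our main theorem.

\begin{theorem}\label{main}
Let $G$ be a graph with $n$ vertices and $m$ edges, and let $w$ be a vertex of
$G$. There are deterministic algorithms that compute
\begin{enumerate}[(1)]
\item $\delta_w(G)$ in $O(nm\log^2n)$ time and $\delta(G)$ in $O(n^2m\log^2n)$
  time, combinatorially and in $O(n^2\log n)$ space;
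\item $\delta_w(G)$ in $n^{\omega+o(1)}$ time and $\delta(G)$ in
  $n^{\omega(2,1,1)+o(1)}$ time.
\end{enumerate}
\end{theorem}

Both assertions follow from the next proposition. Here a \emph{round} is a family
of distance transforms in $G$ whose input functions are all known before any of
them is computed.

\begin{proposition}\label{prop:reduction}
Given the shortest path tables, $\delta_w(G)$ can be computed with
$\lceil\log_2n\rceil+1$ rounds of $O(n\log n)$ distance transforms each, and with
$O(n^2\log^2n)$ additional time and $O(n^2\log n)$ space.
\end{proposition}

\subsection{Sketches}
Fix the basepoint $w$. A point $(s,t)\in\Z^2$ \emph{dominates} $(a,b)$ if
$s\ge a$ and $t\ge b$. It is \emph{$K$-balanced} if $|s-t|\le K$. For an ordered
pair of vertices $(p,q)$, let
\[
 R(p,q):=\big\{(s,t)\in\Z^2:\ s\le\gp zp\text{ and }t\le\gp zq
 \text{ for some }z\in V\big\}.
\]
This set contains every point dominated by one of its points. By
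Lemma~\ref{lem:move}, for all $p,q,u\in V$,
\begin{equation}\label{eq:shift}
 (s,t)\in R(p,u)\quad\Longrightarrow\quad(s,\,t-\lambda(u,q))\in R(p,q).
\end{equation}

For $K\ge0$, a \emph{$K$-sketch} of $(p,q)$ is a finite set
$\Lambda\subseteq R(p,q)$ such that every $K$-balanced point of $R(p,q)$ is
dominated by a point of $\Lambda$. Exchanging the two coordinates turns a
$K$-sketch of $(p,q)$ into a $K$-sketch of $(q,p)$. Since $\mu(p,q)$ is the
largest $t$ with $(t,t)\in R(p,q)$, any sketch $\Lambda$ of $(p,q)$ satisfies
\begin{equation}\label{eq:mu}
 \mu(p,q)=\max\big\{\min\{s,t\}:(s,t)\in\Lambda\big\}.
\end{equation}

The key step transports sketches from a relay to the vertices that it serves.
Their first coordinates may take $\Omega(n)$ different values. However, balanced
points whose first coordinates are congruent modulo $10r+1$ can share one
distance transform, because the second coordinate lets us recover the first one.

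\begin{lemma}\label{lem:step}
Let $p\in V$ and let $H$ be an $r$-relay for $Q$. Suppose that, for each
$u\in H$, we are given a $4r$-sketch of $(p,u)$ with $O(r)$ points. Then we can
compute, for all $q\in Q$, a $2r$-sketch of $(p,q)$ with at most $10r+1$ points,
using in total one round of at most $10r+1$ distance transforms and $O(rn)$
additional time.
\end{lemma}

\begin{proof}
To \emph{clip} a point $(s,t)$ is to replace it by
$(\min\{s,t+4r\},\min\{t,s+4r\})$. The clipped point is $4r$-balanced and is
dominated by $(s,t)$. It still dominates every $4r$-balanced point dominated by
$(s,t)$.

For $u\in V$, let $\Sigma(u)$ be obtained by clipping the point
$(\gp up,\gp uu)$ and, if $u\in H$, also all points of the given sketch of
$(p,u)$. Then $\Sigma(u)$ is a set of $4r$-balanced points of $R(p,u)$.

Set $M:=10r+1$. For each residue $j$ modulo $M$, define
\begin{align*}
 f_j(u)&:=\max\{t:\ (s,t)\in\Sigma(u),\ s\equiv j \pmod M\},\\
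 t_j(q)&:=\max_{u\in V}\big(f_j(u)-\lambda(u,q)\big),\\
 s_j(q)&:=\min\{s\in\Z:\ s\ge t_j(q)-4r,\ s\equiv j \pmod M\}.
\end{align*}
Here $\max\emptyset=-\infty$, and we omit the residues $j$ for which $f_j$ is
identically $-\infty$. For $q\in Q$, we return the set $\Lambda(q)$ of all points
$(s_j(q),t_j(q))$. If $g_j(u):=|u|-f_j(u)$, then $t_j(q)=|q|-\hat g_j(q)$. Thus
one distance transform per residue suffices, and the remaining work takes $O(rn)$
time.

We first show that $\Lambda(q)\subseteq R(p,q)$. Given $j$, choose $u\in V$ and
$(s,t)\in\Sigma(u)$ with $s\equiv j$ and $t_j(q)=t-\lambda(u,q)$.
By~\eqref{eq:shift}, $(s,t_j(q))\in R(p,q)$. As $(s,t)$ is $4r$-balanced and
$\lambda(u,q)\ge0$, we have $s\ge t-4r\ge t_j(q)-4r$. Hence $s_j(q)\le s$, and
$(s_j(q),t_j(q))\in R(p,q)$.

Now let $(a,b)$ be a $2r$-balanced point of $R(p,q)$, and choose $z$ with
$a\le\gp zp$ and $b\le\gp zq$. If $d(q,z)\le r$, set $u:=z$. Otherwise, pick
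$u\in H\cap I(q,z)$ with $d(q,u)\le r$. Set $\lambda:=\lambda(u,q)$. In both
cases, Lemma~\ref{lem:move} gives
\[
 0\le\lambda\le2r\qquad\text{and}\qquad\gp zu=\gp zq+\lambda\ge b+\lambda.
\]
Therefore $(a,b+\lambda)$ is a $4r$-balanced point of $R(p,u)$. It is dominated
by $(\gp up,\gp uu)$ in the first case, and by a point of the sketch of $(p,u)$ in
the second case. Consequently, it is dominated by some $(s,t)\in\Sigma(u)$. Let
$j$ be the residue of $s$. Then
\[
 t_j(q)\ge t-\lambda\ge b\qquad\text{and}\qquad
 s_j(q)\ge t-\lambda-4r\ge s-10r>s-M.
\]
Since $s_j(q)\equiv s\pmod M$, it follows that $s_j(q)\ge s\ge a$. Thus the point
$(s_j(q),t_j(q))$ dominates $(a,b)$, and $\Lambda(q)$ is a $2r$-sketch of
$(p,q)$.
\end{proof}

\subsection{The algorithm}
Lemma~\ref{lem:step} costs $O(r)$ transforms for each vertex $p$. We arrange to
use it at scale $r$ for only $O((n/r)\log n)$ vertices $p$, by exchanging the
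roles of $p$ and $q$ after each round.

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $k:=\lceil\log_2n\rceil$ and $H_0:=H_1:=V$. For $i=0,\dots,k$, let $H_{i+2}$
be the $2^i$-relay for $H_i$ given by Lemma~\ref{lem:relay}. No distance exceeds
$2^k$, so $H_{k+2}=\emptyset$. As $2^k<2n$, we have
\begin{equation}\label{eq:size}
 2^i|H_i|=O(n\log n)\qquad\text{for }0\le i\le k+2.
\end{equation}
In particular, all these sets are constructed in $O(n^2\log^2n)$ time.

For $i=k+1,k,\dots,0$, we compute a table $T_i$ that contains, for each pair in
$H_{i+1}\times H_i$, a $2^{i+1}$-sketch with at most $10\cdot2^i+1$ points. The
table $T_{k+1}$ is empty. Suppose that $T_{i+1}$ is known, and set $r:=2^i$.
Exchanging the coordinates in $T_{i+1}$ gives a $4r$-sketch of $(p,u)$ with
$O(r)$ points for all $p\in H_{i+1}$ and $u\in H_{i+2}$. We obtain $T_i$ by
applying Lemma~\ref{lem:step} to each $p\in H_{i+1}$, with $H=H_{i+2}$ and
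$Q=H_i$.

These applications are independent of each other. By~\eqref{eq:size}, they form
one round of $O(2^i|H_{i+1}|)=O(n\log n)$ transforms, and they use
$O(n^2\log n)$ additional time and space. Only two consecutive tables have to be
stored.

Finally, $T_0$ contains a sketch with at most $11$ points for each pair in
$V\times V$. Formulas~\eqref{eq:mu} and~\eqref{eq:pointed} then give
$\delta_w(G)$ in $O(n^2)$ time. The largest absolute value of a coordinate grows
by $O(n)$ per round, so all numbers have $O(\log n)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We compute the shortest path tables and apply
Proposition~\ref{prop:reduction}. For~(1), each transform is computed in $O(m)$
time by Lemma~\ref{lem:bfs}. This gives $\delta_w(G)$ in $O(nm\log^2n)$ time, and
we obtain $\delta(G)$ by treating the $n$ basepoints one after another.

For~(2), we split each round into $O(\log n)$ batches of $n$ transforms and use
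Theorem~\ref{thm:batch}. After the tables are computed, this gives $\delta_w(G)$
in $O(\BM(n,n)\log^4n)$ time. To obtain $\delta(G)$, we run the algorithm for all
$n$ basepoints simultaneously. The basepoint affects the functions to be
transformed, but not the graph in which they are transformed. Hence the $i$th
rounds of all $n$ executions can be merged into $O(\log n)$ batches of $n^2$
transforms. The total time is
$O(\BM(n^2,n)\log^4n)=n^{\omega(2,1,1)+o(1)}$.
\end{proof}

The algorithm also finds a pair $x,y$ attaining the maximum
in~\eqref{eq:pointed}. An extremal quadruple is then obtained by trying all
vertices $z$.

\begin{remark}\label{rem:weights}
Suppose that the edges have integer lengths between $1$ and $W$.
Lemmas~\ref{lem:move} and~\ref{lem:step} hold with the same proofs. If
$d(q,z)>Wr$, then a shortest path from $q$ to $z$ has more than $r$ edges, and its
first $r+1$ vertices are within distance $Wr$ of $q$. So the proof of
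Lemma~\ref{lem:relay} gives a $Wr$-relay with at most $1+(2n\ln n)/r$ vertices.
Using the scales $W2^i$ and Dijkstra's algorithm for the transforms, we compute
the hyperbolicity in $O(Wn^2m\log^3n)$ time.
\end{remark}

\section{Faster computation is hard}\label{hard}

In this section, we give lower bounds matching Theorem~\ref{main}. We use two
standard assumptions on detecting a $k$-clique in an $N$-vertex graph, for fixed
$k\ge3$ and $\epsilon>0$ (see~\cite{LVW}). The \emph{combinatorial clique
hypothesis} excludes combinatorial algorithms running in $O(N^{k-\epsilon})$
time. The \emph{clique hypothesis} excludes all algorithms running in
$O(N^{\omega k/3-\epsilon})$ time. Our reduction is the following.

\begin{theorem}\label{thm:hard}
Fix an integer $\ell\ge1$. Given a graph $F$ with $N$ vertices, not necessarily
connected, one can construct combinatorially in $O(N^{\ell+1})$ time a graph $G$
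with $O(N^\ell)$ vertices and $O(N^{\ell+1})$ edges such that
$\delta(G)\le\ell+2$, with equality if and only if $F$ has a clique on $3\ell+1$
vertices.
\end{theorem}

The case $\ell=1$ recovers the result of~\cite{FKMNNT} that the exponent of
hyperbolicity is at least that of $4$-clique detection. Larger values of $\ell$
give bounds for sparser graphs.

\begin{corollary}\label{cor:hard}
Let $\epsilon>0$.
\begin{enumerate}[(1)]
\item Under the combinatorial clique hypothesis, no combinatorial algorithm
  computes $\delta(G)$ in $O((n^2m)^{1-\epsilon})$ time on the graphs with
  $m=\Theta(n^{1+1/\ell})$, for any fixed integer $\ell\ge1$. The same holds on
  the graphs with $m=O(n)$.
\item Under the clique hypothesis, no algorithm computes $\delta(G)$ in
  $O(n^{\omega-\epsilon})$ time on the graphs with $m=O(n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The hyperbolicity of a graph is the maximum of the hyperbolicities of its
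blocks~\cite{CCL}, so attaching pendant edges or a complete graph at one vertex
does not change it. In this way we can pad the graph of Theorem~\ref{thm:hard} to
$n=\Theta(N^\ell)$ and $m=\Theta(N^{\ell+1})$. Then $n^2m=\Theta(N^{3\ell+1})$,
which proves the first part of~(1).

If we attach $N^{\ell+1}$ pendant edges instead, then both $n$ and $m$ are
$\Theta(N^{\ell+1})$. Choose $\ell$ with $\epsilon(\ell+1)>2$. Then
$(\ell+1)(3-\epsilon)<3\ell+1$ and
$(\ell+1)(\omega-\epsilon)<\omega(3\ell+1)/3$, which proves the other two
statements.
\end{proof}

We prove Theorem~\ref{thm:hard} in two steps. We first describe a family of
graphs whose extremal quadruples are easy to identify, and then we encode cliques
in this family.

\subsection{Framed graphs}
Let $L\ge3$. Consider the complete graph on four \emph{corners} $A,A',B,B'$.
Replace the edges $AB,BA',A'B',B'A$ by paths of length $L$, called \emph{sides}.
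Replace the edges $AA',BB'$ by paths of length $2L-1$, called \emph{diagonals}.
In the resulting graph $\Theta$, each side and each diagonal is the unique
shortest path between its ends.

An \emph{$L$-framed graph} $G$ is built as follows.
\begin{itemize}
\item For each node $\theta$ of $\Theta$ there is a \emph{layer} $V_\theta$ of
  vertices. The layers are disjoint, and any set of edges may be placed between
  $V_\theta$ and $V_{\theta'}$ when $\theta\theta'$ is an edge of $\Theta$.
\item For each $\theta$ there is a vertex $o_\theta$ adjacent to all of
  $V_\theta$.
\item A vertex $o$ is joined to each $o_\theta$ by a new path. Its length is
  $L-1$ if $\theta$ is a corner, and $L-2$ otherwise.
\end{itemize}
The vertices in the layers of the four corners are called \emph{corner
vertices}. They are at distance exactly $L$ from $o$, and all other vertices are
at distance at most $L-1$ from $o$. For distinct corners $P$ and $Q$, we say that
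$u\in V_P$ and $v\in V_Q$ are \emph{linked} if some path from $u$ to $v$ consists
of one vertex from each layer along the side or diagonal $PQ$.

\begin{lemma}\label{lem:framedist}
Let $P,Q$ be corners, $u\in V_P$, and $v\in V_Q$.
\begin{enumerate}[(1)]
\item If $P=Q$, then $d(u,v)\le2$.
\item If $PQ$ is a side, then $d(u,v)\ge L$, with equality if and only if $u$ and
  $v$ are linked.
\item If $PQ$ is a diagonal, then $d(u,v)=2L-1$ if $u$ and $v$ are linked, and
  $d(u,v)=2L$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion~(1) is witnessed by $o_P$. A shortest walk from $u$ to $v$ through $o$
has length $2L$. To bound the other walks, map $G-o$ to $\Theta$ by sending
$V_\theta$, $o_\theta$, and the inner vertices of the path from $o$ to $o_\theta$
to the node $\theta$. Each edge is mapped to an edge or to a node. Hence a path
from $u$ to $v$ in $G-o$ has length at least $d_\Theta(P,Q)$. Equality holds
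exactly when the path is mapped bijectively onto the unique shortest path from
$P$ to $Q$, that is, when it links $u$ and $v$.
\end{proof}

A \emph{square} is a quadruple $a\in V_A$, $a'\in V_{A'}$, $b\in V_B$,
$b'\in V_{B'}$ in which the four pairs along the sides are linked and the two
pairs along the diagonals are not.

\begin{lemma}\label{lem:square}
In an $L$-framed graph, every quadruple has hyperbolicity at most $L$, with
equality if and only if its vertices form a square.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:framedist}, the three distance sums of a square are $4L$, $2L$,
and $2L$, so its hyperbolicity is $L$.

For the rest, we argue as in~\cite{CCL,FKMNNT}. Let $u,u',v,v'$ be a quadruple
whose largest sum is $S_1:=d(u,u')+d(v,v')$. Set $S_2:=d(u,v)+d(u',v')$ and
$S_3:=d(u,v')+d(u',v)$. By the triangle inequality,
$S_2+S_3\ge2\max\{d(u,u'),d(v,v')\}$. Thus
\[
 S_1-\max\{S_2,S_3\}\le\min\{d(u,u'),d(v,v')\}\le2L.
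\]
Suppose that equality holds throughout. Then $d(u,u')=d(v,v')=2L$, so all four
vertices are corner vertices, and $S_2=S_3=2L$. The four numbers
$d(u,v),d(v,u'),d(u',v'),d(v',u)$ add up to $4L$, and any two cyclically
consecutive ones add up to at least $2L$, hence to exactly $2L$. So
$d(u,v)=d(u',v')$ and $d(v,u')=d(v',u)$, and all four numbers equal $L$.

Since $2<L<2L-1$, Lemma~\ref{lem:framedist} shows that these four pairs are linked
along sides. It also shows that the pairs $u,u'$ and $v,v'$ each lie in two
different layers. Therefore the quadruple has one vertex at each corner, and the
pairs $u,u'$ and $v,v'$ lie along the diagonals. They are at distance $2L$, so they
are not linked.
\end{proof}

\subsection{Encoding cliques}
We use $3\ell+1$ variables, arranged in four sets of size $\ell$:
\begin{align*}
 S_A&:=\{x_1,\dots,x_{\ell-1},\alpha\}, & S_B&:=\{y_1,\dots,y_\ell\},\\
 S_{A'}&:=\{x_1,\dots,x_{\ell-1},\alpha'\}, & S_{B'}&:=\{y'_1,\dots,y'_\ell\}.
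\end{align*}
For a set $S$ of variables, an \emph{$S$-clique} is a map from $S$ to $V(F)$ that
sends distinct variables to adjacent vertices. An $S$-clique and an $S'$-clique
are \emph{compatible} if both are restrictions of one $(S\cup S')$-clique.

We construct an $L$-framed graph $G$ with $L:=\ell+2$. The layer of a corner $P$
consists of all $S_P$-cliques.

\smallskip\noindent\emph{The sides.} With the sides $AB$ and $A'B$ we associate,
respectively, the words
\[
 x_1x_2\cdots x_{\ell-1}\,\alpha\,y_1y_2\cdots y_\ell
 \qquad\text{and}\qquad
 x_{\ell-1}\cdots x_2x_1\,\alpha'\,y_\ell\cdots y_2y_1
\]
of length $2\ell$. The words of $AB'$ and $A'B'$ are obtained from these by
replacing each $y_j$ by $y'_j$. Number the nodes of a side $0,\dots,L$, starting
from $A$ or $A'$. For $i\le\ell$, the \emph{window} of node $i$ is the set of
variables in positions $i+1,\dots,i+\ell$ of the word. The nodes $\ell+1$ and
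$\ell+2$ have the same window as the node $\ell$. The layer of a node with window
$S$ is a copy of the set of $S$-cliques; this agrees with the definition at the
corners. Two vertices in consecutive layers are adjacent when they are compatible.

\smallskip\noindent\emph{The diagonals.} Let $PQ$ be $AA'$ or $BB'$. Each inner
layer of $PQ$ is a copy of $S_P\times V(F)$, and the copies of the same element in
consecutive inner layers are adjacent. A vertex $u\in V_P$ is adjacent to the
elements $(s,u(s))$, $s\in S_P$, of the first inner layer. A vertex $v\in V_Q$ is
adjacent to the element $(s,c)$ of the last inner layer when the $\{s\}$-clique
$s\mapsto c$ is not compatible with $v$.

\begin{lemma}\label{lem:linked}
Let $P\neq Q$ be corners, $u\in V_P$, and $v\in V_Q$.
\begin{enumerate}[(1)]
\item If $PQ$ is a diagonal, then $u$ and $v$ are linked if and only if they are
  not compatible.
\item If $PQ$ is a side, then $u$ and $v$ are linked if and only if the map
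  $u\cup v$ sends any two distinct variables whose positions in the word of $PQ$
  differ by at most $\ell$ to adjacent vertices of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), we may assume that $P\in\{A,B\}$. By construction, $u$ and $v$ are not
linked exactly when every assignment $s\mapsto u(s)$, $s\in S_P$, is compatible
with $v$. This means that $u$ and $v$ agree on $S_P\cap S_Q$, and that $u(s)$ is
adjacent to all values of $v$ for each $s\in S_P\setminus S_Q$. Equivalently, $u$
and $v$ are compatible.

For~(2), the variables of the word form the disjoint union of $S_P$ and $S_Q$.
Each variable belongs to the windows of an interval of nodes that contains an end
of the side. Along a path linking $u$ and $v$, its value is constant on this
interval. So the only candidate for such a path is the sequence of restrictions of
$u\cup v$ to the windows. It is a path of $G$ if and only if $u\cup v$ is a clique
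on every $\ell+1$ consecutive positions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For fixed $\ell$, there are $O(1)$ layers, each with $O(N^\ell)$ vertices. Two
consecutive windows contain at most $\ell+1$ variables together, and the inner
layers of the diagonals have $O(N)$ vertices. Hence $G$ has $O(N^{\ell+1})$ edges,
and they can be listed in $O(N^{\ell+1})$ time. By Lemma~\ref{lem:square}, it
remains to show that $G$ has a square if and only if $F$ has a clique on $3\ell+1$
vertices.

Given such a clique, assign its vertices bijectively to the variables. By
Lemma~\ref{lem:linked}, the restrictions of this assignment to
$S_A,S_{A'},S_B,S_{B'}$ form a square.

Conversely, let $a,a',b,b'$ be a square. By Lemma~\ref{lem:linked}(1), $a\cup a'$
is an $(S_A\cup S_{A'})$-clique and $b\cup b'$ is an $(S_B\cup S_{B'})$-clique.
Together they assign a vertex of $F$ to each variable. We apply
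Lemma~\ref{lem:linked}(2) to the two sides ending at $B$.
\begin{itemize}
\item In the word of $AB$, the variables $x_i$, $\alpha$, $y_j$ have positions
  $i$, $\ell$, $\ell+j$. So the value of $y_j$ is adjacent to those of $\alpha$
  and of all $x_i$ with $i\ge j$.
\item In the word of $A'B$, the variables $x_i$, $\alpha'$, $y_j$ have positions
  $\ell-i$, $\ell$, $2\ell+1-j$. So the value of $y_j$ is adjacent to those of
  $\alpha'$ and of all $x_i$ with $i<j$.
\end{itemize}
Thus each value of $b$ is adjacent to each value of $a\cup a'$. The sides $AB'$
and $A'B'$ give the same conclusion for $b'$. Consequently, the $3\ell+1$ values
are pairwise adjacent in $F$.
\end{proof}

\begin{remark}
The bounds for $\delta_w(G)$ are tight in the same sense. Since $n$ pointed
hyperbolicities determine $\delta(G)$, Corollary~\ref{cor:hard}(1) excludes
combinatorial algorithms for $\delta_w(G)$ running in $O((nm)^{1-\epsilon})$ time,
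at the same densities and under the same hypothesis. Furthermore, take $\ell=1$,
add a universal vertex to $F$, and let $w\in V_A$ be the map sending $\alpha$ to
this vertex. By the proof above, $\delta_w(G)=3$ if and only if the original graph
has a triangle. Hence an exponent below $\omega$ for $\delta_w(G)$ would give one
for triangle detection.
\end{remark}

\end{document}
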